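# From symmetry ranks to multi-soliton solutions: a converse of the dispersion-driven reduction for the KP and mKP equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an $n$-soliton solution of the Kadomtsev–Petviashvili (KP) equation, the $K$-symmetries span $n$ dimensions, and together with the $\tau$-symmetries they span $3n$. We prove that these two numbers characterize the $n$-soliton solutions among all solutions normalized at one end of the $x$-axis. First, either hierarchy has finite rank exactly when the solution is a Wronskian of quasi-exponentials. This class includes lumps, resonant solitons and their mixtures, and we derive the reduction formula on it to all orders. Second, if the $K$-rank is $n\ge1$, the total rank lies between $n+1$ and $3n$, and every such value occurs. The maximum is attained only by non-resonant $n$-solitons, and the minimum only by two families of rational solutions. The ranks of line-soliton, lump and Schur-function solutions are computed explicitly. The upper bound and its equality case are extended to the modified KP (mKP) equation.

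## 1. Introduction

An integrable equation has infinitely many symmetries, while its best known solutions depend on finitely many parameters. In $(1+1)$ dimensions, Fuchssteiner and Oevel [4] explained how the two are related on multi-soliton manifolds. Lou [3] conjectured that on general multi-wave solutions the known symmetries are combinations of parameter translations, and proposed recovering the solutions from the resulting constraints.

In $(2+1)$ dimensions, Chen, Lee and Lin [5] found the $\tau$-symmetries of the KP equation and examined their action on solitons. Orlov and Schulman [6] expressed them through the Lax operator. Their action on tau functions and on the Sato Grassmannian is described in [7, 12, 13]. Finite-dimensional orbits of the commuting flows are generalized Jacobians of spectral curves [9, 11].

Recently Hao, Ji and Lou [1] restricted both hierarchies to the $n$-soliton solutions of the KP and mKP equations, and they treated the BKP and CKP equations in [2]. For KP they found that the $K$-symmetries reduce to $n$ phase shifts and the $\tau$-symmetries to $3n$ parameter derivatives. Their general formulas are inferred from low orders, and their basis of $\tau$-symmetries assumes that a determinant $\Delta_n$ is nonzero. They leave lumps, rational solutions and mixed solutions open.

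The problem considered here is the inverse one: on which solutions does the reduction occur, and what does its rank say about the solution? Write $r_K$, $r_\tau$ and $r$ for the dimensions spanned on a solution by the $K$-symmetries, by the $\tau$-symmetries and by both. Theorem 1 determines all normalized solutions of finite rank. The main result, Theorem 2, states that for nonzero solutions of finite rank

$$r_K+1\le r\le 3r_K ,$$

and determines both equality cases.

Some ingredients are known. Proposition 1 makes the Grassmannian action explicit for the Wronskian solutions of [9, 10]. The $K$-part of Theorem 1 is a version, under a boundary condition, of the classical description of finite-dimensional orbits [11]. The proof of Theorem 2 uses the colength of the derivations of a singular curve, which appears in Deligne's formula and was bounded by Greuel [16]. To our knowledge, the $\tau$-criterion, the formulas for the total rank and the characterization of solitons by their ranks are new.

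Section 2 treats the KP equation, and Section 3 carries the results to the mKP equation.

## 2. Infinite symmetries of the KP equation and the rank of their restriction

We write the KP equation as in [1]:

$$u_t=u_{xxx}+6uu_x-3\partial_x^{-1}u_{yy}.\tag{1}$$

The variable $x$ runs over a half-line in $\mathbb C$, for instance a real one, and $x\to\infty$ refers to its end. The pair $(y,t)$ runs over a rectangle. Functions are smooth and complex-valued. We put

$$\partial=\partial_x,\qquad R=\mathbb C[z],\qquad \kappa=-2\mathrm i,\qquad \xi(z)=xz+\mathrm iyz^2+4tz^3 .$$

For a pseudodifferential operator $X$, we denote its differential part by $X_+$, the remainder by $X_-$, and the coefficient of $\partial^{-1}$ by $\operatorname{res}X$.

### 2.1. $K$- and $\tau$-symmetries of normalized solutions

The symmetries are nonlocal, so their integration constants must be fixed. Let $H=\partial_y-\mathrm i(\partial^2+u)$. We call $u$ *normalized* if there is an operator $S=1+\sum_{k\ge1}w_k\partial^{-k}$ with $u=-2w_{1,x}$ such that $L=S\partial S^{-1}$ and $\psi=Se^{\xi}=we^\xi$ satisfy

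$$H\psi=0,\qquad \psi_t=4(L^3)_+\psi,\tag{2}$$

$$w_k\to0,\qquad x\,\partial^aw_k\to0\quad(a\ge1)\qquad\text{as }x\to\infty.\tag{3}$$

If $\chi=(\chi_0z^k+\chi_1z^{k-1}+\cdots)e^\xi$ solves $H\chi=0$, then $\chi_{0,x}=0$. This gives a uniqueness principle:

$(\ast)$ *A solution of $H\chi=0$ whose coefficients all tend to zero vanishes.*

In particular, $S$ is unique.

Every solution of (1) that decays rapidly with all derivatives at the chosen end, uniformly in $(y,t)$, is normalized, where $\partial_x^{-1}$ is integration from that end. Indeed, $H\psi=0$ reads

$$2w_{k+1,x}=-\mathrm iw_{k,y}-w_{k,xx}-uw_k,\qquad w_0=1,$$

and this has rapidly decaying solutions. By (1), $H$ commutes with $\partial_t-4(L^3)_+$, so $(\ast)$ gives the second equation of (2).

Let $\mathfrak g=\{f\partial_z+g: f,g\in R\}$. For $D=f\partial_z+g$, the operator $\hat D$ defined by $D\psi=\hat D\psi$ is

$$\hat D=xf(L)+[S,x]f(\partial)S^{-1}+h(L),\qquad h=g+(2\mathrm iyz+12tz^2)f.\tag{4}$$

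The Orlov–Schulman flow $\delta S=-\hat D_-S$ gives the symmetry $\sigma[D]=2\partial_x\operatorname{res}\hat D$ [6, 8]. With $T_f=f\partial_z+\frac12f'$, the two hierarchies are

$$K_j=-\kappa^{j-1}\sigma[z^j]\quad(j\ge1),\qquad \tau_j=\kappa^{j-3}\sigma[T_{z^{j-2}}]\quad(j\ge2).$$

The $K_j$ are the flows of the KP hierarchy. The $\tau_j$ are the Virasoro flows [7], and $\tau_2,\dots,\tau_5$ are the expressions listed in [1]. For example,

$$\tau_5=3tK_5+yK_4-xK_3+6\partial_x^{-2}u_{yy}-8u^2-4u_{xx}-2u_x\partial_x^{-1}u .$$

The higher $\tau_j$ are generated from these by commutators. The symmetry $\tau_1$ shifts the background and is omitted, as in the reduction formulas of [1]. Thus $r_K=\dim\sigma[R]$ and $r=\dim\sigma[\mathfrak g]$, where the dimensions are those of spaces of functions of $(x,y,t)$.

**Lemma 1.** *For $D\in\mathfrak g$, the coefficients of $\hat D_-$ tend to zero, and*

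$$[H,\hat D_-]=-\mathrm i\sigma[D].\tag{5}$$

*Moreover, $\sigma[D]=0$ if and only if $\hat D$ is a differential operator.*

*Proof.* We have $f(L)-f(\partial)=[S,f(\partial)]S^{-1}$, so every monomial in the coefficients of $f(L)_-$ contains a differentiated $w_k$. The first claim now follows from (3) and (4).

Since $HD\psi=0$, we have $[H,\hat D]=0$. Hence $[H,\hat D_-]=-[H,\hat D_+]$ is a differential operator of order at most zero, and its only coefficient gives (5). If $\sigma[D]=0$, then $(\ast)$ applied to $\hat D_-\psi$ gives $\hat D_-=0$. The converse is immediate. ∎

### 2.2. Wronskian solutions

Let $C$ be an $N$-dimensional space of functionals in $z$, each a finite combination of the evaluations $\delta_\lambda^{(a)}:h\mapsto h^{(a)}(\lambda)$. The points $\lambda$ that occur form the *support* of $C$. Let $P=P_C=\partial^N+P_1\partial^{N-1}+\cdots$ be the operator whose kernel consists of the quasi-exponentials $\gamma(e^\xi)$, $\gamma\in C$. Then

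$$u_C=-2P_{1,x}=2\partial_x^2\ln\operatorname{Wr}\big(\gamma_1(e^\xi),\dots,\gamma_N(e^\xi)\big)$$

solves (1), and $\varphi=Pe^\xi$ solves its linear problem [9, 10]. A functional $\gamma$ of this type belongs to $C$ exactly when $\gamma(\varphi)=0$.

For a monic polynomial $h$ we have $P_Ch(\partial)=P_{C'}$, where $C'=\{\gamma:\gamma\circ h\in C\}$. Conversely, cancelling a right factor $h(\partial)$ from $P_{C'}$ gives $P_{C'\circ h}$. Neither operation changes $u_C$. We may therefore take $C$ to be *reduced*, meaning that it contains no $\delta_\lambda$.

Put $W=\{h\in R:\gamma(h)=0\text{ for all }\gamma\in C\}$. Then $C$ is reduced exactly when $RW=R$. Let $\pi R$ be the largest ideal contained in $W$. The roots of $\pi$ form the support of $C$.

**Lemma 2.** *(a) Every $u_C$ is normalized on a suitable half-line and rectangle, for all but finitely many directions of the half-line.*

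*(b) Whenever $u_C$ is normalized, $P$ tends to a constant-coefficient operator $Q(\partial)$ with $Q\mid\pi$, and $S=PQ(\partial)^{-1}$.*

*Proof.* (a) Choose a direction in which the exponentials $e^{\lambda x}$, for $\lambda$ in the support, have distinct growth rates. Choose a basis of $C$ whose dominant components, located at $\lambda_1,\dots,\lambda_N$, are independent. Take a rectangle on which the leading $x$-coefficient of their Wronskian has no zero.

Up to exponentially small errors, $P$ is the operator annihilating the dominant components. That operator factors as $\prod(\partial-\lambda_i-R_{i,x}/R_i)$, with $R_i$ rational in $x$. Hence $P\prod(\partial-\lambda_i)^{-1}$ satisfies (2) and (3).

(b) The operator $X=S^{-1}P=\sum X_k\partial^{N-k}$ commutes with $\partial_y-\mathrm i\partial^2$. Thus $2X_{k+1,x}=-\mathrm iX_{k,y}-X_{k,xx}$, and each $X_k$ is a polynomial in $x$.

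Fix $(y,t)$. The translates of $\ker P$ lie in the compact Grassmannian of $N$-planes in $\ker\pi(\partial)$, so they converge along a sequence $x_\nu\to\infty$. Shift this sequence to avoid the zeros of the limiting Wronskian. Then each derivative of each coefficient of $P$ is bounded at the points $x_\nu$. So the $X_k$ are bounded there, and hence independent of $x$.

It follows that $P=SX\to X$, so $X=Q(\partial)$ for a polynomial $Q$. The operator $\pi(\partial)P^{-1}$ is differential, and so is its limit. This gives $Q\mid\pi$. By continuity, $Q$ does not depend on $(y,t)$. ∎

The $n$-soliton solution corresponds to $C=\operatorname{span}\{\delta_{q_m}+\alpha_m\delta_{p_m}\}_{m=1}^n$ with $\alpha_m\ne0$. Expanding the Wronskian gives the Hirota form of [1], with

$$k_m=p_m-q_m,\qquad l_m=\mathrm i(p_m^2-q_m^2),\qquad e^{\xi_{m0}}=\alpha_m\prod_{j\ne m}\frac{p_m-q_j}{q_m-q_j},\tag{6}$$

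$$A_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)}.$$

We call it *non-resonant* if the $2n$ numbers $p_m,q_m$ are distinct. Complex parameters are allowed.

### 2.3. Restrictions of the symmetries to Wronskian solutions

For $D=f\partial_z+g$, put $D_Q=D-(fQ'/Q)_+=f\partial_z+g_Q$, where $(\cdot)_+$ denotes the polynomial part. The map $D\mapsto D_Q$ is a linear bijection of $\mathfrak g$ that fixes $R$.

**Proposition 1.** *On $u_C$, the symmetry $\sigma[D]$ is the variation of $u_C$ under $\delta\gamma=\gamma\circ D_Q$. If $C$ is reduced, then $\sigma[D]=0$ exactly when $D_QW\subset W$.*

*Proof.* Let $\rho=fQ'/Q-(fQ'/Q)_+=\rho_1z^{-1}+\cdots$, so that $Q^{-1}D_QQ=D+\rho$.

Varying $\gamma(\varphi)=0$ gives $\gamma(\delta\varphi+D_Q\varphi)=0$ for all $\gamma\in C$. The function $\delta\varphi+D_Q\varphi$ is a differential operator applied to $e^\xi$, and this operator annihilates $\ker P$. Hence $\delta\varphi+D_Q\varphi=B\varphi$ for a differential operator $B$. Dividing by $Q$ gives $\delta P\,P^{-1}+\hat D+\rho(L)=B$. Taking residues,

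$$\delta P_1=-\operatorname{res}\hat D-\rho_1.\tag{7}$$

Therefore $\delta u_C=\sigma[D]$.

If $D_QW\subset W$, then $C\circ D_Q\subset C$ and the variation vanishes. Conversely, suppose $\sigma[D]=0$. By Lemma 1, $(D_Q-\rho)\varphi=\hat D\varphi$ with $\hat D$ differential, so $\rho\varphi$ is entire in $z$. A pole of $\rho$ at $\lambda$ would force $\delta_\lambda\in C$. For reduced $C$ we thus have $\rho=0$. Then $\gamma(D_Q\varphi)=0$, that is, $\gamma\circ D_Q\in C$ for all $\gamma\in C$. ∎

*Solitons.* Suppose that all exponentials in the Hirota form tend to zero along the half-line, so that $Q=\prod(z-q_j)$. Then

$$\delta p_m=f(p_m),\qquad \delta q_m=f(q_m),\qquad \delta\ln\alpha_m=g_Q(p_m)-g_Q(q_m).$$

For $D=T_f$ we have $g_Q=\frac12f'-\sum_j\frac{f(z)-f(q_j)}{z-q_j}$. The terms with $j\ne m$ cancel against the variation of the product in (6). Hence, to all orders,

$$K_j=-\kappa^{j-1}\sum_m(p_m^j-q_m^j)\,u_{\xi_{m0}},$$

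$$\tau_j=\kappa^{j-3}\sum_m\Big(f(p_m)u_{p_m}+f(q_m)u_{q_m}+\Theta_m(f)\,u_{\xi_{m0}}\Big),\qquad f=z^{j-2},\tag{8}$$

where

$$\Theta_m(f)=\frac{f'(p_m)+f'(q_m)}2-\frac{f(p_m)-f(q_m)}{p_m-q_m}.$$

These agree with the formulas of [1], except for the sign of the phase coefficient in $\tau_j$. For $\tau_5$, (8) gives $-2k_m^2$, whereas [1] lists $2k_m^2$. Changing the constant in $\partial_x^{-1}u$ adds a common multiple of $k_m$ to this coefficient. That reconciles the two signs for $n=1$, but not when the $k_m$ differ.

*Lumps and mixed solutions.* A lump [17] consists of two functionals of the form $\gamma=\delta'_\lambda+\beta\delta_\lambda$. Computing $\gamma\circ D_Q$ modulo $\gamma$ gives

$$\delta\lambda=f(\lambda),\qquad \delta\beta=g_Q'(\lambda)-\beta f'(\lambda).$$

So the reduction persists for lumps, with $K_j$ weighted by the derivative $j\lambda^{j-1}$ of the dispersion function. For mixed solutions the variations of the individual functionals are added.

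*The determinant $\Delta_n$.* The assumption $\Delta_n\neq0$ of [1] holds generically, but not always. Up to a nonzero factor, $\Delta_n$ has the rows $\big(p_m^j,q_m^j,\Theta_m(z^j)\big)_{m=1}^n$ for $1\le j\le3n$.

Put $(p_m,q_m)=(2s_m,s_m)$. In the Laplace expansion, the monomial $\prod s_m^{9m-4}$ arises only by assigning rows $3m-2,3m-1,3m$ to soliton $m$. The corresponding minors are nonzero, because at $(p,q)=(2,1)$ we have $\Theta\big(z^a(z-1)(z-2)\big)=(2^a-1)/2\ne0$ for $a\ge1$. So $\Delta_n\not\equiv0$.

If instead all $l_m=0$, the $\lfloor3n/2\rfloor$ rows with even $j$ have the form $(p_m^j,p_m^j,0)_m$. They lie in an $n$-dimensional space, so $\Delta_n=0$ for $n\ge2$. Theorem 2 gives a spanning set that needs no such assumption.

### 2.4. Solutions of finite rank

**Theorem 1.** *For a normalized solution $u$, the following are equivalent:*

1. *$r_K<\infty$;*
2. *$r_\tau<\infty$;*
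3. *$u=u_C$ for some $C$.*

*Proof.* **(3) implies (1) and (2).** Take $C$ reduced. By Proposition 1, $\sigma[D]=0$ whenever $f,g_Q\in\pi R$. These $D$ have finite codimension in $\mathfrak g$.

**(2) implies (1).** Consider the polynomial differential operators $D$ in $z$ such that $D\psi=B\psi$ for some differential operator $B$ in $x$. They form an associative algebra, which meets $\mathfrak g$ in $\ker\sigma$ by Lemma 1. Using $T_{ah}=aT_h+\frac12ha'$, direct expansion gives

$$T_hT_{z^2h}-2T_{zh}^2+T_{z^2h}T_h=\tfrac12h^2 .$$

The polynomials $h$ with $T_h,T_{zh},T_{z^2h}\in\ker\sigma$ form a subspace $V$ of finite codimension in $R$. By the identity and polarization, $h_1h_2\in\ker\sigma$ for all $h_1,h_2\in V$. For $h_1\neq0$ the space $h_1V$ has finite codimension, so $r_K<\infty$.

**(1) implies (3).** The algebra $A=\{g\in R:g(L)_-=0\}$ has finite codimension in $R$. The annihilator of the $A$-module $R/A$ is then nonzero, so $cR\subset A$ for some monic $c$ of degree $d\ge1$.

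Fix $(y,t)$. Put

$$e_j=e^{-\xi}\partial^j\psi=z^j\big(1+O(z^{-1})\big),\qquad w^*=e^{\xi}(S^*)^{-1}e^{-\xi}.$$

We use the standard identity $\operatorname{res}_z(Xe^\xi)(Ye^{-\xi})=\operatorname{res}(XY^*)$ [8]. For every $k\ge0$ it gives

$$\operatorname{res}_z\,z^kc\,e_jw^*=\operatorname{res}\,\partial^jL^kc(L)=0 .$$

Hence $c(z)e_j(x,z)w^*(x,z)$ is a polynomial in $z$. We show next that this remains true when $w^*$ is evaluated at a different point $x'$.

At each $x$, the span of the $e_j$ is an $A$-module with basis $c^ae_j$, where $a\geq 0$ and $0\le j<d$. For $j<d$, the element $c\,\partial_xe_j=ce_{j+1}-zce_j$ lies in this module and has degree less than $2d$. So the vector $e=(e_0,\dots,e_{d-1})^{\mathsf T}$ satisfies two linear systems:

$$e_x=\big(Z_0(x)+Z_1(x)/c(z)\big)e,\qquad e_x=U(x,z)e.$$

Here $U$ is polynomial in $z$. The second system comes from $\partial_xe_j=e_{j+1}-ze_j$ and $c\psi=c(L)\psi$.

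The formal series $Y=c(z)w^*(x',z)e(x,z)$ satisfies both systems and is polynomial at $x=x'$. The first system has only one formal Laurent solution with this initial value, since the leading coefficient of a difference solves a homogeneous linear ODE with zero data. Thus $Y$ is the expansion of the actual solution of that system, which is meromorphic at $z=\infty$. By the second system, this solution extends to an entire function of $z$. Therefore $Y$ is a polynomial.

In particular, $c(z)w(x,z)w^*(x',z)$ is a polynomial for all $x$ and $x'$. Letting $x'\to\infty$, and separately $x\to\infty$, shows that $cw$ and $cw^*$ are polynomials. Hence $P=Sc(\partial)$ and $c(\partial)S^{-1}$ are differential operators, and $\ker P\subset\ker c(\partial)^2$.

We can therefore write $\ker P=\{\gamma(e^\xi):\gamma\in C(y,t)\}$, where $C(y,t)$ is a smooth family of subspaces of $(R/c^2R)^*$. For a smooth section $\gamma$, differentiate $\gamma(Pe^\xi)=0$ and use (2). This gives $\gamma_y(Pe^\xi)=\gamma_t(Pe^\xi)=0$. So $C$ is constant and $u=u_C$. ∎

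### 2.5. Rank of the restriction and characterization of multi-solitons

Let $C$ be reduced, and put

$$A=\{g\in R:gW\subset W\},\qquad \mathfrak v=\{f\in R:(f\partial_z+g)W\subset W\text{ for some }g\in R\}.$$

By Proposition 1,

$$r_K=\dim R/A,\qquad r=r_K+\dim R/\mathfrak v.\tag{9}$$

In particular, the ranks do not depend on the half-line, and $r_K$ is the arithmetic genus of the spectral curve.

The ranks are additive when $C$ is a direct sum of spaces with disjoint supports. Indeed, each summand imposes conditions only on finite jets of $f$ and $g$ at its own support. The ranks are also unchanged by the $K$-flows $C\mapsto C\circ e^{h}$, $h\in R$, because conjugation by $e^h$ preserves $\mathfrak g$ and fixes $R$.

Finally, every $f\in\mathfrak v$ vanishes on the support of $C$. Otherwise, composing with $f\partial_z+g$ would raise the maximal order of $C$ at some point.

*Line solitons.* Let $C$ be the reduced row space of an $N\times M$ matrix without zero columns, taken in the basis $\delta_{\lambda_1},\dots,\delta_{\lambda_M}$. This includes the resonant solitons of [18]. Suppose the finest splitting of $C$ into coordinate blocks has $b$ summands. Then $f\partial_z+g$ preserves $W$ exactly when all $f(\lambda_j)=0$ and $g(\lambda_j)$ is constant on each block. Hence

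$$(r_K,r)=(M-b,\;2M-b).\tag{10}$$

A non-resonant $n$-soliton has ranks $(n,3n)$. A resonant Y-junction has ranks $(2,5)$.

*Schur solutions.* For a partition $\mu$ with $N$ positive parts, let $C_{\mu,\lambda}$ be spanned by the $\delta_\lambda^{(a)}$ with $a\in I=\{\mu_i+N-i\}$. Translating $z$, take $\lambda=0$. Then $W$ is spanned by the $z^s$ with $s\notin I$, so its stabilizer is graded.

The operator $\partial_z$ does not preserve $W$. For $j\ge0$, the operator $z^j(\alpha z\partial_z+\beta)$ preserves $W$ exactly when $\alpha s+\beta=0$ for all $s\notin I$, $s\geq0$, with $s+j\in I$. The number of such $s$ is the number $h_j$ of hooks of length $j$ in $\mu$. Therefore

$$r_K=\sum_{j\ge1}\min(1,h_j),\qquad r=1+\sum_{j\ge1}\min(2,h_j).\tag{11}$$

*Mixed solutions.* The case $\mu=(1)$ gives ranks $(1,2)$ for each functional $\delta_\lambda'+\beta\delta_\lambda$. So $n_1$ solitons and $n_2$ lumps with distinct spectral points have

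$$(r_K,r)=(n_1+2n_2,\;3n_1+4n_2).$$

These examples are governed by the following general result.

**Theorem 2.** *Let $u\neq0$ be a normalized solution with $r_K=n<\infty$.*

*(a) We have $n+1\le r\le3n$, and every value in this range occurs. The symmetries $K_1,\dots,K_{2n-1},\tau_2,\dots,\tau_{2n+1}$ span all the restricted symmetries.*

*(b) $r=3n$ if and only if $u$ is a non-resonant $n$-soliton solution.*

*(c) $r=n+1$ if and only if $u=u_C$ with $C=C_{\mu,\lambda}\circ e^h$, where $\mu=(n)$ or $(1^n)$, $\lambda\in\mathbb C$ and $h\in R$.*

We use two classical facts. Write $I:I'=\{h\in\mathbb C(z):hI'\subset I\}$. Let $A\subset R$ be a subalgebra of codimension $n$, with conductor $\mathfrak c=A:R=cR$.

- We have $\deg c\le2n$, with equality exactly when $A$ is Gorenstein [14, Ch. IV; 15].
- If $A$ is Gorenstein, then $A:(A:I)=I$ for every nonzero fractional ideal $I$ [15, §6].

*Proof.* By Theorem 1, $u=u_C$ with $C\ne0$ reduced.

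**(a)** Since $RW=R$, we have $\mathfrak c=\mathfrak cW\subset W$. So $f\partial_z+g$ preserves $W$ whenever $f,g\in\mathfrak c$. Thus $\mathfrak c\subset\mathfrak v$, and (9) gives

$$r\le n+\deg c\le3n.\tag{12}$$

Reducing $f$ and $g_Q$ modulo $c$ gives the spanning set. The lower bound holds because $\mathfrak v$ vanishes on the nonempty support of $C$.

Now combine $i$ solitons, $j$ copies of $\mu=(1)$, and one row $\mu=(n-i-j)$ of positive length, all with disjoint supports. The result has $r_K=n$ and $r=n+1+2i+j$. This realizes every value from $n+1$ to $3n-1$, and (10) realizes $3n$.

**(b)** Sufficiency is (10). Suppose $r=3n$. By (12), $A$ is Gorenstein and $\mathfrak v=\mathfrak c$.

*Step 1: $W/\mathfrak c$ has one generator.* Since $RW=R$, we have $W:W=A$. For the ideal $I=W(A:W)$,

$$A:I=\big(A:(A:W)\big):W=W:W=A .$$

Hence $I=A$, and $W$ is invertible. Then $W/\mathfrak c=W/\mathfrak cW$ is free of rank one over the Artinian ring $A/\mathfrak c$. So $W=A\omega+\mathfrak c$ for some $\omega\in W$, and $\omega$ is coprime to $c$ because $RW=R$.

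*Step 2: the derivatives of elements of $A$ generate $R$ over $A$.* Let $J\subset R$ be the $A$-module they generate, and let $f\in A:J$. Then $f\partial_z$ preserves $A$.

We claim that $f$ is a polynomial. If $f$ had a pole of order $s$ at $\lambda$, then $f\partial_z$ would lower every nonzero order at $\lambda$ by exactly $s+1$. Iterating it on an element of $\mathfrak c$ whose order is not a multiple of $s+1$ would produce a pole inside $A$, which is impossible.

Since $f\partial_z$ preserves both $A$ and $R$, it preserves $\mathfrak c$. Choose $g\in R$ with $g\omega+f\omega'\in\mathfrak c$. For $h\in A$,

$$(f\partial_z+g)(h\omega)=fh'\omega+h(f\omega'+g\omega)\in W .$$

So $f\in\mathfrak v$. We have shown that $A:J\subset\mathfrak v=\mathfrak c=A:R$. Applying $A:(\cdot)$ gives $J\supset R$, so $J=R$.

*Step 3: all singular points are nodes.* Let $\mathfrak m\supset\mathfrak c$ be a maximal ideal of $A$. Let $\lambda_1,\dots,\lambda_e$ be its common zeros, and put $b=\prod(z-\lambda_i)$.

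Each element of $A$ takes the same value at all the $\lambda_i$. So $J=R$ implies that $h\mapsto(h'(\lambda_1),\dots,h'(\lambda_e))$ maps $\mathfrak m$ onto $\mathbb C^e$. It follows that $\mathfrak mR=bR$ and

$$bR=\mathfrak m+b^2R=\mathfrak m+\mathfrak m\cdot bR .$$

By Nakayama's lemma, $\mathfrak m$ and $bR$ have the same localization at $\mathfrak m$. Thus $A=\mathbb C+bR$ locally, and $e\ge2$ because $\mathfrak c\subset\mathfrak m$.

This point contributes $e$ to $\deg c$ and $e-1$ to $n$. Summing over $\mathfrak m$, the equality $\deg c=2n$ becomes $\sum(e-2)=0$. So every $e$ equals $2$, and

$$A=\{h:h(p_m)=h(q_m),\ 1\le m\le n\}$$

for $2n$ distinct points $p_m,q_m$. By Step 1, $W$ is defined by the conditions $h(p_m)/\omega(p_m)=h(q_m)/\omega(q_m)$. Hence $u$ is a non-resonant $n$-soliton.

**(c)** Sufficiency is (11). If $r=n+1$, then $\mathfrak v$ has codimension one. So the support is a single point, which we translate to $0$, and $\mathfrak v=zR$. Some operator $z\partial_z+g$ therefore preserves $W$.

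Choose $h\in R$ with $zh'=g-g(0)$. Then $C\circ e^{-h}$ is invariant under composition with $z\partial_z$, so it equals $C_{\mu,0}$ for some $\mu$. By (11), all $h_j\le1$. The condition $h_1\le1$ makes $\mu$ a rectangle, and $h_2\le1$ makes it a single row or column. Its size is $r_K=n$. ∎

## 3. Extension to the mKP equation: symmetry ranks and the Miura map

The mKP equation

$$v_t=v_{xxx}+6v^2v_x+6v_x\partial_x^{-1}v_y-3\partial_x^{-1}v_{yy}$$

has the two Miura images $u^\pm=\pm\mathrm iv_x+v^2+\partial_x^{-1}v_y$. The operator $G=\partial-\mathrm iv$ satisfies $H^+G=GH^-$. We call $v$ *normalized* if both $u^\pm$ are normalized and $S^+\partial=GS^-$. By $(\ast)$, this holds for all rapidly decaying $v$.

For $D=f\partial_z+g\in\mathfrak g$ with $f(0)=0$, put $D^-=D$ and $D^+=z^{-1}Dz=D+f/z$. Let $\hat D^\pm$ and $\sigma^\pm$ be the operators and symmetries that $D^\pm$ define on $u^\pm$. Since $\mathrm iv=w_1^--w_1^+$, the induced symmetry of $v$ is

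$$\tilde\sigma[D]=-\mathrm i\big(\operatorname{res}\hat D^+-\operatorname{res}\hat D^-\big).$$

The mKP hierarchies of [1] are

$$K_j=-\kappa^{j-1}\tilde\sigma[z^j]\quad(j\geq1),\qquad \tau_j=\kappa^{j-2}\tilde\sigma\big[z^{j-1}\partial_z+\tfrac{j-2}2z^{j-2}\big]\quad(j\ge2).$$

**Lemma 3.** *$\tilde\sigma[D]=0$ if and only if $\sigma^+=\sigma^-=0$.*

*Proof.* If $\sigma^\pm=0$, then $\tilde\sigma[D]=0$ by Lemma 1.

From $z\psi^+=G\psi^-$ we get $\hat D^+G=G\hat D^-$. Hence $(\hat D^+)_-G-G(\hat D^-)_-$ is a differential operator of order at most zero, and it equals $\mathrm i\tilde\sigma[D]$. Suppose it vanishes. Commuting with $H^\pm$ and using (5) gives $\sigma^+G=G\sigma^-$, so $\sigma^+=\sigma^-$ and $\sigma^-_x=0$. Then $\operatorname{res}\hat D^-$ is affine in $x$ and tends to zero. So $\sigma^\pm=0$. ∎

**Theorem 3.** *A normalized mKP solution $v$ has finite $K$-rank $n$ if and only if both $u^\pm$ are Wronskian solutions. In that case*

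$$v=-\mathrm i\,\partial_x\ln\big(\operatorname{Wr}C^+/\operatorname{Wr}C^-\big),$$

*where $C^-$ is reduced and has codimension one in $C^+$, and $r\le3n$. Equality holds exactly when $C^-$ defines a non-resonant $n$-soliton with all $p_m,q_m\ne0$ and $C^+=C^-\oplus\mathbb C\delta_0$.*

*Proof.* The first claim follows from Lemma 3 and Theorem 1.

Write $S^-=P^-Q(\partial)^{-1}$ with $C^-$ reduced, and put $P^+=GP^-$. Then $S^+=P^+(\partial Q(\partial))^{-1}$. Since $u^+$ is a Wronskian solution, multiplying by and cancelling constant-coefficient right factors shows that $P^+=P_{C^+}$ for some $C^+\supset C^-$. The formula for $v$ follows from $\mathrm iv=P_1^--P_1^+$.

We have $(D^+)_{zQ}=D_Q$, with the same $\rho$ in both cases. So by (7), $\tilde\sigma[D]$ is the variation of $v$ under $\delta\gamma=\gamma\circ D_Q$. It vanishes if $D_Q$ preserves both $W^+$ and $W^-$.

Conversely, suppose $\tilde\sigma[D]=0$. Then $\sigma^\pm=0$ by Lemma 3. Since $C^-$ is reduced, $\rho=0$, and the proof of Proposition 1 shows that $D_Q$ preserves both spaces.

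Let $A$ be the algebra of polynomials preserving both $W^\pm$. It has codimension $n$. Its conductor $\mathfrak c=cR$ satisfies $\mathfrak c=\mathfrak cW^-\subset W^-$ and $\deg c\le2n$. There are two cases.

*Case 1: $\mathfrak c\subset W^+$.* Then $\mathfrak c\partial_z$ preserves both spaces, and $zQ\mid c$ by Lemma 2. Hence

$$r\le n+\dim(zR/\mathfrak c)\le3n-1 .$$

*Case 2: $\mathfrak c\not\subset W^+$.* Take $\gamma\in C^+\setminus C^-$. The algebra $A$ acts on $W^-/W^+$ by a character. This character is nonzero on $\mathfrak c$, because $\mathfrak cW^-\not\subset W^+$. So it is evaluation at a point $\lambda$ with $c(\lambda)\ne0$.

For $h\in W^-$, compute $\gamma(c^2h)$ in two ways:

$$c(\lambda)^2\gamma(h)=c(\lambda)h(\lambda)\gamma(c).$$

Thus $C^+=C^-\oplus\mathbb C\delta_\lambda$, with $\lambda$ outside the support of $C^-$. From $P^+e^{\lambda x}=0$ we obtain $\lambda Q(\lambda)=0$ in the limit $x\to\infty$. Since $Q(\lambda)\ne0$, we have $\lambda=0$.

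Whenever $C^+=C^-\oplus\mathbb C\delta_0$ with $0$ outside the support of $C^-$, every $D_Q$ with $f(0)=0$ preserves $\mathbb C\delta_0$. The condition $f(0)=0$ is independent of the conditions imposed by $C^-$. So $v$ and $u^-$ have the same ranks, and Theorem 2 gives both the bound and its equality case. (For $n=0$, both solutions vanish.) ∎

As an example, the mKP solitons studied in [1] have $C^-=0$ and $C^+=\mathbb C\big(\delta_0+\sum_me^{\xi_{m0}}\delta_{k_m}\big)$. On a half-line where their exponentials decay,

$$\tau_j=\kappa^{j-2}\sum_m\Big(k_m^{j-1}v_{k_m}+\tfrac{j-2}2\,k_m^{j-2}v_{\xi_{m0}}\Big).$$

The factor $\frac{j-2}2$ replaces the $\frac12$ listed in [1]. These solutions have ranks $(n,2n)$, so they are not extremal.

## 4. Conclusions and discussions

For normalized KP solutions, a finite-dimensional reduction of either hierarchy occurs exactly on the Wronskians of quasi-exponentials. This answers the question of [1] on lumps, rational solutions and mixed solutions, and it shows that there are no further cases in this class.

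The rank of the reduction identifies the solitons. A solution with $n$ independent $K$-symmetries has at most $3n$ independent symmetries in the two hierarchies together. Any lump, resonance or confluence of spectral points lowers this number. The same bound holds for the mKP equation, where the extremal solutions are those obtained from non-resonant KP solitons by the Darboux transformation at $z=0$.

The normalization (3) is essential to the proofs and excludes periodic finite-gap solutions. We have imposed neither reality nor global regularity, so we have not determined which pairs $(r_K,r)$ occur for real nonsingular waves. The corresponding bounds for the BKP and CKP equations of [2] also remain to be found.
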